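# Maximal streams and minimal cutsets in a Lipschitz domain without moment assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study first passage percolation on $\mathbb Z^d/n$, $d\ge2$, inside a bounded domain with a source and a sink on its boundary. Cerf and Théret proved that maximal streams and minimal cutsets converge to the solution sets of two continuous variational problems, when the capacities are bounded and the boundary is piecewise $C^1$. We prove these laws of large numbers, and the one for the maximal flow, in every Lipschitz domain and for every law $\Lambda$ on $[0,+\infty]$ with $\Lambda(\{+\infty\})<p_c(d)$. This condition is optimal. When the mean is infinite, the loops of the streams have to be erased, and we show that this is necessary. We also treat stationary ergodic capacities. Finally we ask whether every continuous maximal stream is a limit of discrete maximal streams. This holds if $d=2$, if the flow constant is differentiable, or if there are at most countably many continuous minimal cutsets. It can fail in every dimension $d\ge3$.

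## 1. Definitions and main results

The model is that of [CT14]. We describe the discrete objects, then their continuous counterparts, and then state the results.

### 1.1. The discrete objects

The edges of $\mathbb Z^d$, $d\geq 2$, carry i.i.d. capacities with law $\Lambda$ on $[0,+\infty]$. The capacity $t(e)$ of an edge $e$ of $\mathbb Z^d_n=\mathbb Z^d/n$ is that of $ne$. We write $e=[e^-,e^+]$ with $e^+=e^-+\vec e/n$, where $\vec e$ belongs to the canonical basis $(\mathbf e_1,\dots,\mathbf e_d)$. The midpoint of $e$ is $c(e)$.

Let $\Omega$ be a bounded open set with boundary $\Gamma$, and let $\Gamma^1,\Gamma^2\subset\Gamma$. Put
$$\Omega_n=\{x\in\mathbb Z^d_n: d_\infty(x,\Omega)<1/n\},\qquad \Gamma_n=\{x\in\Omega_n: x\text{ has a neighbour outside }\Omega_n\},$$
$$\Gamma^i_n=\{x\in\Gamma_n: d_\infty(x,\Gamma^i)<1/n\le d_\infty(x,\Gamma^{3-i})\}.$$
Let $\Pi_n$ be the set of edges joining two points of $\Omega_n$. For $u$ defined on vertices and $f$ on edges, set
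$$Du(e)=u(e^+)-u(e^-),\qquad \operatorname{div}f(x)=\sum_{e^-=x}f(e)-\sum_{e^+=x}f(e),$$
so that $\sum_x u\operatorname{div}f=-\sum_e f\,Du$.

A *stream* is a function $f:\Pi_n\to\mathbb R$ such that:

- $|f(e)|\le t(e)$ for every $e$;
- $\operatorname{div}f=0$ outside $\Gamma_n^1\cup\Gamma_n^2$;
- on an edge with exactly one endpoint in $\Gamma^1_n$, no fluid moves toward $\Gamma^1_n$.

In [CT14] the third condition is part of the definition of a maximal stream. It does not change the maximal flow. We define
$$\operatorname{flow}(f)=\sum_{x\in\Gamma^1_n}\operatorname{div}f(x)\ge0,\qquad \phi_n=\sup_f\operatorname{flow}(f),\qquad \mu_n(f)=n^{-d}\sum_e f(e)\,\vec e\,\delta_{c(e)}.$$
A stream is *maximal* if its flow is $\phi_n$. A sequence of streams is *asymptotically maximal* if $\operatorname{flow}(f_n)=\phi_n-o(n^{d-1})$.

A stream is *loop-free* if it is a sum of constant positive flows along self-avoiding paths from $\Gamma_n^1$ to $\Gamma_n^2$, no edge being used in both directions. Any stream can be decomposed into paths and cycles [FF]. Keeping only the paths from $\Gamma^1_n$ to $\Gamma^2_n$ gives a loop-free stream with the same flow. In particular, a loop-free maximal stream exists whenever $\phi_n<\infty$.

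A *cutset* is a set $\mathcal E\subset\Pi_n$ that separates $\Gamma_n^1$ from $\Gamma_n^2$ and has no proper subset doing so. Its capacity is $V(\mathcal E)=\sum_{e\in\mathcal E}t(e)$, and $\phi_n=\min_{\mathcal E}V(\mathcal E)$. A cutset is *minimal* if it has the fewest edges among the cutsets of capacity $\phi_n$. Let $r(\mathcal E)$ be the set of vertices joined to $\Gamma^1_n$ in $\Pi_n\setminus\mathcal E$. Its edge boundary in $\Pi_n$ is $\mathcal E$. We put $R(\mathcal E)=r(\mathcal E)+\frac1{2n}[-1,1]^d$.

### 1.2. The limiting objects

We use two hypotheses.

**(A)** $\Omega$ is a bounded connected Lipschitz domain. The sets $\Gamma^1,\Gamma^2$ are nonempty and open in $\Gamma$, their closures are disjoint, and their boundaries relative to $\Gamma$ are $\mathcal H^{d-1}$-negligible.

**(B)** $\Lambda(\{+\infty\})<p_c(d)$, where $p_c(d)$ is the critical parameter of bond percolation on $\mathbb Z^d$.

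Let $\nu$ be the flow constant of $\Lambda$ (Theorem 2.1 below), extended to $\mathbb R^d$ by homogeneity. Let $v_\Omega$ be the exterior normal to $\Omega$. We write $|A|=\mathcal L^d(A)$.

A *continuous stream* is a field $\sigma\in L^\infty(\mathbb R^d,\mathbb R^d)$, null outside $\Omega$, such that:

- $\operatorname{div}\sigma=0$ in $\Omega$;
- almost everywhere, $\sigma\cdot p\le\nu(p)$ for all $p$;
- $\sigma\cdot v_\Omega\le0$ a.e. on $\Gamma^1$, and $\sigma\cdot v_\Omega=0$ a.e. on $\Gamma\setminus(\Gamma^1\cup\Gamma^2)$.

Its flow is $\operatorname{flow}(\sigma)=-\int_{\Gamma^1}\sigma\cdot v_\Omega$. Here and below, surface integrals are taken with respect to $\mathcal H^{d-1}$. For $F\subset\Omega$ of finite perimeter, with reduced boundary $\partial^*F$ and normal $v_F$, let
$$\operatorname{cap}(F)=\int_{\Omega\cap\partial^*F}\nu(v_F)+\int_{\Gamma^1\setminus\partial^*F}\nu(v_\Omega)+\int_{\Gamma^2\cap\partial^*F}\nu(v_\Omega).$$
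We denote by $\Sigma^a$ the set of minimizers of $\operatorname{cap}$, and by $\Sigma^b$ the set of continuous streams of maximal flow.

### 1.3. Main results

**Theorem 1.1 (Streams).** *Assume (A) and (B). Almost surely, for every asymptotically maximal sequence $(f_n)$ of loop-free streams, each subsequence of $(\mu_n(f_n))$ has a further subsequence converging weakly to $\sigma\mathcal L^d$ for some $\sigma\in\Sigma^b$. In particular,*
$$\forall h\in C_b(\mathbb R^d,\mathbb R)\qquad \lim_{n\to\infty}\ \inf_{\sigma\in\Sigma^b}\Big\|\int h\,d\mu_n(f_n)-\int h\,\sigma\,d\mathcal L^d\Big\|=0. \tag{1.1}$$
*If $\Lambda$ has finite mean, the streams need not be loop-free.*

**Theorem 1.2 (Cutsets).** *Assume (A) and (B). Almost surely, every sequence $(\mathcal E_n)$ of minimal cutsets satisfies*
$$\lim_{n\to\infty}\ \inf_{F\in\Sigma^a}|R(\mathcal E_n)\triangle F|=0 .$$
*So does every sequence of cutsets with $V(\mathcal E_n)=\phi_n+o(n^{d-1})$ and $\operatorname{card}\mathcal E_n=o(n^d)$.*

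**Theorem 1.3 (Flows).** *Assume (A) and (B). The sets $\Sigma^a$ and $\Sigma^b$ are nonempty, $\min\operatorname{cap}=\max\operatorname{flow}=:\phi_\Omega$, and $\phi_n/n^{d-1}\to\phi_\Omega$ almost surely.*

The remaining conditions on $\Lambda$ cannot be weakened.

**Theorem 1.4 (Optimality).**

1. *Assume (B). If $\Lambda$ has infinite mean, $\Omega=(0,1)^d$ and $\Gamma^1,\Gamma^2$ are the open faces $\{x_1=0\}$, $\{x_1=1\}$, then a.s. some sequence of maximal streams violates (1.1). If the minimum of four independent capacities has infinite mean, this happens for every domain satisfying (A).*
2. *If (B) fails, there is a domain satisfying (A) for which $\liminf_n\mathbb P(\phi_n=+\infty)>0$.*

Theorem 1.1 shows that all limit points lie in $\Sigma^b$. The next result concerns the reverse inclusion.

**Theorem 1.5 (The limit set).** *Assume (A) and (B).*

1. *Almost surely, every continuous stream is the weak limit of $\mu_n(f_n)$ for some streams $f_n$.*
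2. *Suppose that $d=2$, or that $\nu$ is differentiable on $\mathbb R^d\setminus\{0\}$, or that $\Sigma^a$ is at most countable up to negligible sets. Almost surely, every $\sigma\in\Sigma^b$ is the weak limit of $\mu_n(f_n)$ for some maximal streams $f_n$.*
3. *For every $d\ge3$ and $\Lambda=\delta_1$, there is a parallelepiped $\Omega$ in which some element of $\Sigma^b$ is not a limit point of maximal streams.*

We do not know whether the phenomenon in the third statement can occur for nonconstant capacities.

Independence is not needed when the mean is finite.

**(E)** The capacities are stationary and ergodic under the translations of $\mathbb Z^d$, and have finite mean. The edges of positive capacity form at most one infinite cluster. The seminorm $\nu$ defined in (4.3) is a norm or is identically zero.

**Theorem 1.6 (Ergodic capacities).** *Assume (A) and (E). With $\nu$ given by (4.3), the conclusions of Theorem 1.1 (for streams with or without loops), of Theorems 1.2 and 1.3, and of the first two parts of Theorem 1.5 hold.*

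## 2. Background

### 2.1. Geometric tools

We refer to [AFP] for functions of bounded variation. The trace of $u\in BV(\Omega)$ is denoted by $\gamma u$. It is continuous from the strict convergence of $BV(\Omega)$ to $L^1(\Gamma)$, and $\gamma 1_F=1_{\Gamma\cap\partial^*F}$. A bounded field $\sigma$ with null divergence in $\Omega$ has a normal trace $\sigma\cdot v_\Omega\in L^\infty(\Gamma)$, characterized by [Anz, No]
$$\int_\Gamma(\sigma\cdot v_\Omega)\,\gamma u=\int_\Omega\sigma\cdot\nabla u\qquad(u\in W^{1,1}(\Omega)).\tag{2.1}$$

For a vector measure $M$, let $\nu(M)$ be the positive measure $\nu(dM/d|M|)\,|M|$. Given $u\in BV(\Omega)$, $a\in\mathbb R$ and $H\in L^\infty(\Omega,\mathbb R^d)$, we define
$$m[u,a,H]=\nu(H\mathcal L^d-\nabla u)|_\Omega+\nu(v_\Omega)(a-\gamma u)_+\,\mathcal H^{d-1}|_{\Gamma^1}+\nu(v_\Omega)|\gamma u|\,\mathcal H^{d-1}|_{\Gamma^2}.$$
The measure $m_F=m[1_F,1,0]$ has total mass $\operatorname{cap}(F)$.

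Fix disjoint bounded open sets $U^1,U^2$ with $U^i\cap\Gamma=\Gamma^i$. Then $\operatorname{cap}(F)$ is the $\nu$-perimeter of $F\cup(U^1\setminus\Omega)$ in the open set $\Omega\cup U^1\cup U^2$. It is therefore lower semicontinuous in $L^1$, and
$$\operatorname{cap}(F\cap F')+\operatorname{cap}(F\cup F')\le\operatorname{cap}(F)+\operatorname{cap}(F').\tag{2.2}$$

If $x\in\Gamma_n$, the open cube of half-side $1/n$ centred at $x$ meets $\Omega$. It also contains the midpoint of an edge leaving $\Omega_n$, and this midpoint is not in $\Omega$. So $d_\infty(x,\Gamma)<1/n$. Hence $\operatorname{card}\Gamma_n=o(n^d)$, and
$$\text{for each compact }K\subset U^i\text{ and all large }n,\qquad \Gamma_n\cap K\subset\Gamma^i_n.\tag{2.3}$$

### 2.2. Earlier work

Flows through cylinders were studied by Kesten [K87], Zhang [Zh], and Rossignol and Théret. We use the following result, in which "top" and "bottom" mean the vertices of the cylinder from which an edge leaves it through the corresponding base.

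**Theorem 2.1 (Rossignol and Théret [RT]).** *Assume (B). Let $A$ be a unit $(d-1)$-dimensional cube normal to a unit vector $v$. Let $\Phi_n(\delta)$ be the maximal flow in $\mathbb Z^d_n$ from the top to the bottom of $A+[-\delta,\delta]v$. If $\delta_n\to0$ and $n\delta_n/\log n\to\infty$, then $\Phi_n(\delta_n)/n^{d-1}$ converges a.s. to a finite constant $\nu_\Lambda(v)$, the flow constant. It is positive if and only if $\Lambda(\{0\})<1-p_c(d)$.*

This theorem needs no moment, but it concerns only the value of the flow, and only flat cylinders.

For a general domain, Cerf and Théret [CT11] obtained the limit of $\phi_n/n^{d-1}$ under an exponential moment. In [CT14] they proved the convergence of maximal streams and minimal cutsets for bounded capacities. Both works assume, in addition to (A), that $\Gamma$ lies in finitely many transversal $C^1$ hypersurfaces. The large deviation principles of Dembin and Théret [DT1, DT2] keep this geometric hypothesis and bounded capacities. Dembin [De] treated the flow from a convex set to infinity under an exponential moment. The continuous max-flow min-cut theorem is due to Nozawa [No]. As in [CT14], a version of it comes out of our proof.

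Energies of linear growth with stationary coefficients are also studied in homogenization theory. See [BP] for spin systems, [RZ] for unbounded weights in the continuum, and [GMP] for minimum-cost flows. We know of no result there that yields the theorems above.

## 3. Plan of the proof

We follow the general scheme of [CT14]: streams give the upper bound on $\phi_n$, cutsets give the lower bound, and a comparison between the continuous problems closes the argument. We first work under (E).

Section 4 describes $\nu$ through stationary streams. This is a lattice form of the dual cell formula of homogenization [JKO]; see [ChT] for periodic surface energies. It replaces the use of cylinders and of polyhedral approximation, and thus the piecewise $C^1$ hypothesis.

Section 5 treats streams and Section 6 treats cutsets. In [CT14], the compactness of cutsets comes from Zhang's bound [Zh] on their size. We use instead a singular integral argument adapted from Allard's strong constancy lemma [All]; see also [DPR].

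Section 7 proves the laws of large numbers and reduces (B) to (E). The reduction uses the clusters of edges of large capacity, around which Rossignol and Théret [RT] deform cutsets. Here they serve to dominate every loop-free stream by a stationary integrable field.

Section 8 proves Theorem 1.5.

We assume (A) throughout. The index $n$ may range over any infinite set of integers, and subsequences are not relabelled.

## 4. Stationary streams

Assume (E). Let $(\tau_x)_{x\in\mathbb Z^d}$ be the ergodic action on the probability space, and let $t_i$ be the capacity of $[0,\mathbf e_i]$. We identify a function on $\mathbb Z^d_n$ with its extension that is constant on the cells $x+\frac1{2n}[-1,1)^d$.

For an integrable variable $X$, the multiparameter ergodic theorem (see [JKO, Chapter 7]) gives, almost surely,
$$\big(x\mapsto X\circ\tau_{nx}\big)\rightharpoonup\mathbb EX\quad\text{weakly in $L^1$ on every bounded set.}\tag{4.1}$$
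In particular these functions are locally uniformly integrable. Thus
$$\sum_{e\in\Pi_n}t(e)=O(n^d),\qquad \sum_{e\in A_n}t(e)=o(n^d)\quad\text{if }A_n\subset\Pi_n,\ \operatorname{card}A_n=o(n^d).\tag{4.2}$$
We apply (4.1) to countably many variables, chosen independently of the streams and cutsets under study. We fix a realization for which all these convergences hold.

A *stationary stream* is a random vector $g=(g_1,\dots,g_d)$ with
$$|g_i|\le t_i,\qquad \sum_i(g_i-g_i\circ\tau_{-\mathbf e_i})=0.$$
Setting $g(e)=g_i\circ\tau_{ne^-}$ when $\vec e=\mathbf e_i$ gives a function with null divergence on all of $\mathbb Z^d_n$. The stationary streams form a weakly compact convex subset of $L^1$. Hence
$$W=\{\mathbb Eg: g\text{ is a stationary stream}\}$$
is compact, convex and symmetric. For a bounded variable $\psi$, put $D_i\psi=\psi\circ\tau_{\mathbf e_i}-\psi$.

**Lemma 4.1.** *For every $p\in\mathbb R^d$,*
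$$\nu(p):=\max_{q\in W}p\cdot q=\inf_{\psi\in L^\infty}\mathbb E\sum_i t_i\,|p_i+D_i\psi|.\tag{4.3}$$

*Proof.* The right side equals $\inf_\psi\max_g\mathbb E\sum_ig_i(p_i+D_i\psi)$, where $g$ ranges over the weakly compact convex set $\{|g_i|\le t_i\}$. By the minimax theorem we may exchange the infimum and the maximum. The infimum over $\psi$ is $p\cdot\mathbb Eg$ if $g$ is a stationary stream, and $-\infty$ otherwise. ∎

Until Section 7.3, and again in Sections 8.1 and 8.2, $\nu$ denotes this seminorm. A *cluster* is a connected component of $\mathbb Z^d$ for the edges of positive capacity. Let $\mathcal C$ be the infinite cluster, possibly empty, and let $\theta=\mathbb P(0\in\mathcal C)$.

**Lemma 4.2.** *The seminorm (4.3) of the capacities $t_i1_{\{0\notin\mathcal C\}}$ is zero. Consequently every $q\in W$ is the mean of a stationary stream $g^q$ that vanishes when $0\notin\mathcal C$. In particular $\theta>0$ if $\nu\ne0$.*

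*Proof.* Let $C(0)$ be the cluster of the origin. If $\operatorname{card}C(0)\le N$, let $\psi=p\cdot z$, where $z$ is the lexicographically smallest vertex of $C(0)$. Otherwise let $\psi=0$. On $\{t_i>0\}$ we have $p_i+D_i\psi=0$ in the first case, and $D_i\psi=0$ in the second. So the seminorm at $p$ is at most
$$\sum_i|p_i|\,\mathbb E[t_i;\ N<\operatorname{card}C(0)<\infty],$$
which tends to $0$ as $N\to\infty$.

If $g$ is a stationary stream, so are $g1_{\{0\in\mathcal C\}}$ and $g1_{\{0\notin\mathcal C\}}$. The latter has mean zero by the first part. ∎

We fix a countable, dense, symmetric set $Q\subset W$, and streams $g^q$ for $q\in Q$.

## 5. Study of the streams

The next result uses only ergodicity and integrability.

**Proposition 5.1.** *Every sequence of streams $(f_n)$ has a subsequence along which $\mu_n(f_n)\rightharpoonup\sigma\mathcal L^d$ and $\operatorname{flow}(f_n)/n^{d-1}\to\operatorname{flow}(\sigma)$, where $\sigma$ is a continuous stream.*

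*Proof.* *Step 1: Compactness and divergence.* Extend $f_n$ by zero and let $\sigma_n(x)=(f_n([x,x+\mathbf e_i/n]))_{i\le d}$. These fields are dominated by the capacities, so they are uniformly integrable. A subsequence converges weakly in $L^1$ to a field $\sigma$ that vanishes outside $\Omega$, and $\mu_n(f_n)\rightharpoonup\sigma\mathcal L^d$. For $\varphi\in C_c^\infty(\mathbb R^d)$,
$$\int\sigma\cdot\nabla\varphi=\lim n^{1-d}\sum_ef_nD\varphi=-\lim n^{1-d}\sum_{\Gamma^1_n\cup\Gamma^2_n}\varphi\operatorname{div}f_n.\tag{5.1}$$
Hence $\operatorname{div}\sigma=0$ in $\Omega$.

*Step 2: Capacity constraint.* Let $0\le\varphi\in C_c^\infty(\Omega)$, let $\psi$ be bounded, and put $z_n(x)=p\cdot x+n^{-1}\psi\circ\tau_{nx}$. For large $n$,
$$0=\sum_ef_nD(\varphi z_n)=\sum_ef_n(e)z_n(e^+)D\varphi(e)+\sum_ef_n(e)\varphi(e^-)Dz_n(e).$$
Divide by $n^{d-1}$. In the last sum use $|f_n|\le t$ and (4.1). This gives
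$$\int\varphi\,\sigma\cdot p=-\int(p\cdot x)\,\sigma\cdot\nabla\varphi\le\mathbb E\Big[\sum_it_i|p_i+D_i\psi|\Big]\int\varphi,$$
where the equality comes from $\operatorname{div}\sigma=0$. We take $p$ rational and let $\psi$ run through a minimizing sequence in (4.3). It follows that $\sigma\in W$ a.e. In particular $\sigma$ is bounded.

*Step 3: Boundary conditions and flow.* By (2.1), the left side of (5.1) is $\int_\Gamma\varphi\,\sigma\cdot v_\Omega$. So $\sigma\cdot v_\Omega=0$ a.e. outside the closure of $\Gamma^1\cup\Gamma^2$, and hence a.e. outside $\Gamma^1\cup\Gamma^2$ by (A).

Let $\varphi\ge0$ vanish near $\overline{\Gamma^2}$. The edges with one endpoint in $\Gamma^1_n$ contribute nonnegatively to the last sum in (5.1). Those with both endpoints in $\Gamma^1_n$ contribute $-\sum f_nD\varphi$, which is $o(n^{d-1})$ by (4.2). Thus $\sigma\cdot v_\Omega\le0$ on $\Gamma^1$.

Finally, taking $\varphi=1$ near $\overline{\Gamma^1}$ and $\varphi=0$ near $\overline{\Gamma^2}$ gives the convergence of the flows. ∎

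In particular $\phi_n=O(n^{d-1})$.

## 6. Study of the cutsets

In this section $\nu$ is a norm, so that $\theta>0$ and $Q$ spans $\mathbb R^d$. We work with real functions rather than indicators, as Section 8 will require.

For $u:\Omega_n\to\mathbb R$, let
$$E_n(u)=n^{1-d}\sum_{e\in\Pi_n,\ e^\pm\notin\Gamma_n}t(e)\,|Du(e)|.$$
A sequence $(u_n)$ has *bounded energy* if $\sup_n(\|u_n\|_\infty+E_n(u_n))<\infty$.

Let $\omega_n$ be the Lebesgue measure restricted to the cells of $\mathcal C/n$. By (4.1), $\int v\,d\omega_n\to\theta\int v$ for every bounded measurable $v$ with bounded support. We write $u_n\rightsquigarrow u$ in a bounded open set $O$ (by default $\Omega$) if the $u_n$ and $u$ are uniformly bounded and $\int_O|u_n-u|\,d\omega_n\to0$. Uniform integrability gives the following rule:
$$\text{if }u_n\rightsquigarrow u,\ X_n\rightharpoonup X\text{ in }L^1(O),\text{ and }X_n=0\text{ off the cells of }\mathcal C/n,\text{ then }u_nX_n\rightharpoonup uX.\tag{6.1}$$

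### 6.1. Finite clusters

**Lemma 6.1.** *Let $(u_n)$ have bounded energy. There are functions $u_n'$, taking their values among those of $u_n$, such that:*

1. *$u'_n=u_n$ on $\Gamma_n$ and on $\Omega_n\cap\mathcal C/n$;*
2. *on each edge of positive capacity, $Du'_n$ equals $Du_n$ or $0$;*
3. *$\sum_{\Pi_n}|Du_n'|=o(n^d)$.*

*Proof.* For $x\in\mathcal C$ let $\pi(x)=x$. Otherwise let $\pi(x)$ be the vertex of $\mathcal C$ closest to the cluster of $x$, with ties broken lexicographically. Set $u'_n(x)=u_n(\pi(nx)/n)$ if the cluster of $nx$ is finite and lies, together with $\pi(nx)$, in $n(\Omega_n\setminus\Gamma_n)$. Set $u'_n(x)=u_n(x)$ otherwise. The first two properties are immediate.

Call an edge $[x,y]$ of $\mathbb Z^d$ *$N$-good* if the box $x+[-N,N]^d$ contains:

- those of the clusters of $x$ and $y$ that are finite;
- a path from $\pi(x)$ to $\pi(y)$ whose capacities are all at least $1/N$.

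Since $\mathcal C$ is connected, the probability that an edge is $N$-good tends to $1$ as $N\to\infty$.

If $ne$ is $N$-good and $d_\infty(e^-,\Gamma)\ge(N+2)/n$, then $|Du'_n(e)|\le N\sum t|Du_n|$, the sum being over the edges of the rescaled box. These edges $e$ contribute at most $C_Nn^{d-1}E_n(u_n)$ in total. By (4.1), the number of other edges is at most $(\varepsilon_N+o(1))n^d$, where $\varepsilon_N\to0$. Each of them contributes at most $2\|u_n\|_\infty$. ∎

### 6.2. Compactness

**Proposition 6.2.** *Let $(u_n)$ have bounded energy.*

1. *If $\sum_{\Pi_n}|Du_n|=o(n^d)$, then $(u_n)$ is relatively compact in $L^1(\Omega)$.*
2. *In any case, $u_n\rightsquigarrow u$ along a subsequence, for some $u$. If the $u_n$ are indicators, so is $u$.*

*Proof.* The second statement follows from the first, applied to $u_n'$. For the first, it suffices to prove compactness of $v=v_n=\chi u_n$ for each $\chi\in C_c^\infty(\Omega)$, the product being taken on the lattice. By (4.2),
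$$n^{1-d}\sum_e t|Dv|\le C,\qquad n^{-d}\sum_e|Dv|\to0.\tag{6.2}$$

*Step 1: A decomposition of $\nabla v$.* Fix $q\in Q$ and write $g_i(x)=g^q_i\circ\tau_{nx}$. Define the averaging operators
$$K_iw(x)=n\int_0^{1/n}w(x-s\mathbf e_i)\,ds,\qquad A_Lw(x)=L^{-d}\sum_{y\in\{0,\dots,L-1\}^d}w(x+y/n).$$
Then $\partial_iK_iw(x)=n(w(x)-w(x-\mathbf e_i/n))$. Since $g$ has null divergence,
$$\sum_i\partial_iK_i(vg_i)(x)=n\sum_ig_i(x-\mathbf e_i/n)\,\big(v(x)-v(x-\mathbf e_i/n)\big).$$
By (6.2), this function has $L^1$ norm at most $C$. Put $G_i=q_iv-K_iA_L(vg_i)$. Then
$$q\cdot\nabla v=b+\operatorname{div}G,\qquad\text{where}\quad b=A_L\sum_i\partial_iK_i(vg_i),\quad\|b\|_1\le C.$$
Moreover
$$\|G_i\|_1\le|q_i|\,\|v-K_iv\|_1+\|v\,(q_i-A_Lg_i)\|_1+\|vA_Lg_i-A_L(vg_i)\|_1.$$

Fix $L$. The first and third terms tend to $0$, by (6.2), the boundedness of $v$ and the uniform integrability of $g$. By (4.1), the upper limit of the second is at most
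$$C\,\mathbb E\Big|q_i-L^{-d}\sum_{y\in\{0,\dots,L-1\}^d}g^q_i\circ\tau_y\Big|,$$
which tends to $0$ as $L\to\infty$ by the mean ergodic theorem. So $\|G\|_1\to0$ if $L=L_n\le n$ tends to infinity slowly enough.

We apply this to a basis contained in $Q$ and take linear combinations. We obtain
$$\partial_jv_n=b_{n,j}+\sum_k\partial_kG_{n,jk},\qquad\|b_{n,j}\|_1\le C,\qquad\|G_{n,jk}\|_1\to0,$$
with all supports in a fixed ball $B$. We convolve with a mollifier narrow enough to change $v_n$ by $o(1)$ in $L^1$. Thus we may assume that all these functions are smooth.

*Step 2: Inversion.* Let $\mathcal N$ be the fundamental solution of the Laplacian. Then
$$v_n=\sum_j\partial_j\mathcal N*b_{n,j}+\sum_{j,k}\partial_j\partial_k(\mathcal N*G_{n,jk}).$$
Since $\partial_j\mathcal N$ is locally integrable, the first sum is relatively compact in $L^1(B)$ by the Kolmogorov–Riesz criterion. The Calderón–Zygmund weak type inequality [St, Chapter II] states that
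$$|\{|\partial_j\partial_k(\mathcal N*G)|>s\}|\le C\|G\|_1/s.$$
So the second sum tends to $0$ in measure. A subsequence of $(v_n)$ therefore converges in measure. Being uniformly bounded, it converges in $L^1$. ∎

### 6.3. Lower bound

For $h\in C_b(\mathbb R^d,\mathbb R^d)$ we write $h(e)=h(c(e))\cdot\vec e$. A sum $\sum^{\mathcal C}$ is restricted to the edges with $ne^-\in\mathcal C$.

**Lemma 6.3.** *Let $u_n\rightsquigarrow u$ and $k_n\rightsquigarrow k$ in a bounded open set $O$. Let $\lambda$ be a finite measure on $O$ such that, for all $0\le\varphi\in C_c^\infty(O)$,*
$$\limsup_n\ n^{1-d}{\sum_e}^{\mathcal C}\varphi(e^+)\,t(e)\,\Big|\frac{k_n(e^-)h(e)}n-Du_n(e)\Big|\le\int\varphi\,d\lambda .$$
*Then $u\in BV(O)$ and $\nu(kh\mathcal L^d-\nabla u)\le\lambda$.*

*Proof.* Let $q\in Q$ and $g=g^q$. We have $|g(e)|\le t(e)1_{\{ne^-\in\mathcal C\}}$ and $\sum_eg\,D(\varphi u_n)=0$. The expression under the upper limit is therefore at least
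$$n^{1-d}\sum_e\varphi(e^+)g(e)\Big(\frac{k_n(e^-)h(e)}n-Du_n(e)\Big)=n^{-d}\sum_eg(e)\big(\varphi(e^+)k_n(e^-)h(e)+u_n(e^-)\,nD\varphi(e)\big).$$
By (4.1) and (6.1), this converges to $\int q\cdot(\varphi kh+u\nabla\varphi)$. Thus $q\cdot(kh-\nabla u)\le\lambda$ in the sense of distributions.

Since $Q$ is symmetric and spans $\mathbb R^d$, the distribution $\nabla u$ is a finite measure. We conclude by passing to densities and taking the supremum over the countable set $Q$. ∎

For $e\in\Pi_n$, let $I_e$ be the interval of values that a stream may take on $e$. It is $[-t(e),t(e)]$, except that only its outgoing half is kept when exactly one endpoint of $e$ lies in $\Gamma^1_n$. Put
$$T_e(s)=\max_{r\in I_e}rs.$$
This function is nonnegative, positively homogeneous and $t(e)$-Lipschitz.

**Proposition 6.4.** *Let $u_n\rightsquigarrow u$ and $k_n\rightsquigarrow k$. Suppose that $u_n=a_n$ on $\Gamma^1_n$, where the constants $a_n$ tend to $a$, and that $u_n=0$ on $\Gamma^2_n$. If the measures*
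$$\lambda_n=n^{1-d}{\sum_{e\in\Pi_n}}^{\!\mathcal C}\ T_e\Big(\frac{k_n(e^-)h(e)}n-Du_n(e)\Big)\delta_{c(e)}$$
*converge weakly to a finite measure $\lambda$, then $u\in BV(\Omega)$ and $m[u,a,kh]\le\lambda$.*

*Proof.* It suffices to prove the inequality on each of the disjoint sets $\Omega$, $\Gamma^1$, $\Gamma^2$. On $\Omega$ it is Lemma 6.3.

For $\Gamma^1$, let $v_n=\min(u_n,a_n)$ on $\Omega_n$ and $v_n=a_n$ elsewhere. Then $v_n\rightsquigarrow v$ in $U^1$, where $v=\min(u,a)$ in $\Omega$ and $v=a$ outside. Consider the edges meeting a given compact subset of $U^1$, with $n$ large. If $e\notin\Pi_n$, then $Dv_n(e)=0$ by (2.3). If $e\in\Pi_n$, then
$$t(e)|Dv_n(e)|\le T_e(-Du_n(e))\le T_e\Big(\frac{k_n(e^-)h(e)}n-Du_n(e)\Big)+\frac{Ct(e)}n .$$
For an edge from $\Gamma^1_n$ to a vertex $y\notin\Gamma^1_n$, the first inequality holds because both sides equal $t(e)(a_n-u_n(y))_+$.

Lemma 6.3, with $h=0$, gives $\nu(\nabla v)\le\lambda+C'\mathcal L^d$ on $U^1$. The restriction of $\nu(\nabla v)$ to $\Gamma^1$ is the jump term $\nu(v_\Omega)(a-\gamma u)_+\mathcal H^{d-1}$, and $|\Gamma^1|=0$. This is the required inequality.

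For $\Gamma^2$, argue in the same way in $U^2$ with the extension of $u_n$ by zero. ∎

## 7. The max-flow min-cut theorem and the laws of large numbers

### 7.1. Comparing continuous streams and cutsets

**Lemma 7.1.** *Let $\sigma$ be a continuous stream, $u\in BV(\Omega)$, $a\in\mathbb R$ and $H\in L^\infty(\Omega,\mathbb R^d)$. For every smooth $\varphi\ge0$ on $\mathbb R^d$,*
$$\int_\Omega\sigma\cdot(\varphi H+u\nabla\varphi)-a\int_{\Gamma^1}\varphi\,\sigma\cdot v_\Omega\le\int\varphi\,dm[u,a,H].$$
*In particular $\operatorname{flow}(\sigma)\le\operatorname{cap}(F)$ for every $F\subset\Omega$ of finite perimeter.*

*Proof.* We first check that $|\sigma\cdot v_\Omega|\le\nu(v_\Omega)$. In an orthonormal chart, $\Omega=\{y_d<\ell(y')\}$ with $\ell$ Lipschitz. Apply (2.1) to $\chi(y)\,(1-(\ell(y')-y_d)/\varepsilon)_+$, where $\chi\ge0$ is smooth and supported in the chart. We get
$$\Big|\int_\Gamma\chi\,\sigma\cdot v_\Omega\Big|\le\frac1\varepsilon\int_{\{0<\ell(y')-y_d<\varepsilon\}}\chi\,\nu\big(\nabla(y_d-\ell(y'))\big)+O(\varepsilon).$$
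The right side tends to $\int_\Gamma\chi\,\nu(v_\Omega)$, as required.

If $u\in W^{1,1}(\Omega)$, then by (2.1) the left side of the lemma equals
$$\int_\Omega\varphi\,\sigma\cdot(H-\nabla u)+\int_{\Gamma^1}\varphi\,(a-\gamma u)(-\sigma\cdot v_\Omega)+\int_{\Gamma^2}\varphi\,\gamma u\;\sigma\cdot v_\Omega.$$
Each term is at most the corresponding term of $\int\varphi\,dm[u,a,H]$. On $\Gamma^1$ this uses $0\le-\sigma\cdot v_\Omega\le\nu(v_\Omega)$.

For general $u$, take the usual approximation $u_j=\sum_l\rho_{l,j}*(\chi_lu)$, where $(\chi_l)$ is a locally finite partition of unity of $\Omega$ and the $\rho_{l,j}$ are mollifiers [AFP, Theorem 3.9]. If their radii are small enough, then $u_j\to u$ strictly, so the traces converge. Also $H-\nabla u_j$ differs by $o(1)$ in $L^1$ from $\sum_l\rho_{l,j}*(\chi_l(H\mathcal L^d-\nabla u))$. Jensen's inequality gives
$$\limsup_j\int_\Omega\varphi\,\nu(H-\nabla u_j)\le\int_\Omega\varphi\,d\nu(H\mathcal L^d-\nabla u),$$
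and we pass to the limit. ∎

### 7.2. Ergodic capacities

We prove the conclusions of Theorems 1.1–1.3 under (E).

If $\nu=0$, the only continuous stream is $0$, and Proposition 5.1 settles streams and flows. Every subset of $\Omega$ of finite perimeter belongs to $\Sigma^a$, including $R(\mathcal E_n)\cap\Omega$, and $|R(\mathcal E_n)\setminus\Omega|\to0$. So we may assume that $\nu$ is a norm.

Let $\mathcal E_n$ be minimal cutsets. Lemma 6.1, applied to $1_{r(\mathcal E_n)}$, gives the indicator of a set that contains $\Gamma^1_n$ and avoids $\Gamma_n^2$. The edge boundary of this set has capacity at most $\phi_n$ and has $o(n^d)$ edges. It contains a cutset of capacity $\phi_n$. By the minimality of $\mathcal E_n$,
$$\operatorname{card}\mathcal E_n=o(n^d).\tag{7.1}$$

Now let $(\mathcal E_n)$ be any cutsets satisfying (7.1) and $V(\mathcal E_n)=\phi_n+o(n^{d-1})$, and let $(f_n)$ be asymptotically maximal. By Propositions 5.1 and 6.2, any subsequence has a further subsequence along which $\mu_n(f_n)\rightharpoonup\sigma\mathcal L^d$ and $|R(\mathcal E_n)\triangle F|\to0$, with $F\subset\Omega$.

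We may also assume that the measures of Proposition 6.4 converge, for $u_n=1_{r(\mathcal E_n)}$ and $h=0$, since their masses are at most $V(\mathcal E_n)/n^{d-1}$. That proposition, Proposition 5.1 and Lemma 7.1 give
$$\operatorname{cap}(F)\le\lim\frac{\phi_n}{n^{d-1}}=\operatorname{flow}(\sigma)\le\sup\operatorname{flow}\le\inf\operatorname{cap}\le\operatorname{cap}(F).$$
All these quantities are equal. Hence $F\in\Sigma^a$, $\sigma\in\Sigma^b$, and the limit of $\phi_n/n^{d-1}$ does not depend on the subsequence. ∎

### 7.3. Proofs of Theorems 1.1, 1.2 and 1.3

We return to independent capacities satisfying (B).

*Step 1: Integrable capacities.* Choose $K>0$ with $\Lambda((K,+\infty])<p_c(d)$. Call an edge *heavy* if its capacity exceeds $K$. For a heavy edge $e$, let $C_e$ be the vertex set of the component of heavy edges containing it. Define
$$\tilde t(e)=\begin{cases}\min\big(t(e),\,2dK\operatorname{card}C_e\big)&\text{if $e$ is heavy,}\\ t(e)&\text{otherwise.}\end{cases}$$
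The size of a subcritical cluster has an exponential tail [Gr, Theorem 6.75]. So $\tilde t$ is integrable. It is also stationary and ergodic.

The set $\{\tilde t>0\}=\{t>0\}$ is a Bernoulli percolation, and has at most one infinite cluster [BK]. The seminorm $\tilde\nu$ that (4.3) associates with $\tilde t$ is invariant under the symmetries of the lattice. Its kernel is an invariant subspace, hence is $\{0\}$ or $\mathbb R^d$. Thus $\tilde t$ satisfies (E).

*Step 2: Loop-free streams are dominated by $\tilde t$.* By the exponential tail and the Borel–Cantelli lemma, a.s. for large $n$ no heavy component meets both $\Gamma^1_n$ and $\Gamma^2_n$.

Let $f$ be loop-free and let $e\in\Pi_n$ be heavy. Each path of $f$ that uses $e$ has an endpoint outside $C_e$. So it also uses an edge with exactly one endpoint in $C_e$. There are at most $2d\operatorname{card}C_e$ such edges, and their capacities are at most $K$. Since the paths never cancel each other,
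$$|f(e)|\le2dK\operatorname{card}C_e.$$
Hence $|f|\le\tilde t$, and the maximal flows for $t$ and $\tilde t$ coincide for large $n$.

Section 7.2 applied to $\tilde t$ now gives Theorem 1.3, and Theorem 1.1 for loop-free streams, with $\tilde\nu$ in place of $\nu_\Lambda$. Since $\tilde t\le t$, it also gives the second assertion of Theorem 1.2. The proof of (7.1) remains valid for cutsets that are minimal for $t$, because property 2 of Lemma 6.1 depends only on the set $\{t>0\}$. This gives the first assertion.

*Step 3: $\tilde\nu=\nu_\Lambda$.* Take $A$ and $v$ as in Theorem 2.1, with $A$ centred at $0$. Let $\Omega^-$ and $\Omega^+$ be the interiors of
$$(1-\delta)A+[-2\delta,2\delta]v\qquad\text{and}\qquad(1+\delta)A+[-\delta/2,\delta/2]v,$$
with their lower and upper bases as source and sink. For large $n$, a source-to-sink path in $\Omega^-_n$ contains a bottom-to-top path in $A+[-\delta,\delta]v$. Any path of the latter kind contains a source-to-sink path in $\Omega_n^+$. Therefore, almost surely,
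$$\phi_{\Omega^-}\le\liminf_n\frac{\Phi_n(\delta)}{n^{d-1}}\le\limsup_n\frac{\Phi_n(\delta)}{n^{d-1}}\le\phi_{\Omega^+},$$
where $\phi_{\Omega^\pm}$ are computed with $\tilde\nu$.

Taking $F=\varnothing$ gives $\phi_{\Omega^+}\le(1+\delta)^{d-1}\tilde\nu(v)$. If $\tilde\nu(v)>0$, choose $q\in W$ with $q\cdot v=\tilde\nu(v)$. The field equal to $q$ on the segments parallel to $q$ that join the two bases, and to $0$ elsewhere, is a continuous stream in $\Omega^-$. It gives $\phi_{\Omega^-}\ge(1-O(\delta))\tilde\nu(v)$.

Hence $\Phi_n(\delta_n)/n^{d-1}\to\tilde\nu(v)$ in probability if $\delta_n\ge n^{-1/2}$ tends to $0$ slowly enough. By Theorem 2.1, $\tilde\nu=\nu_\Lambda$.

Finally, if $\Lambda$ has finite mean, then $t$ itself satisfies (E), and Step 3 applies to it. This proves the last sentence of Theorem 1.1. ∎

### 7.4. Proof of Theorem 1.4

*Part 1.* Start from loop-free maximal streams $f_n$. They are dominated by $\tilde t$, so the measures $\mu_n(f_n)$ have bounded total variation.

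In the cube, the face $n\Gamma^2_n$ contains at least $n^{d-1}$ edges, and these faces are disjoint for distinct $n$. If the mean is infinite, then $\sum_nn^{d-1}\Lambda((Mn^d,+\infty])=\infty$ for every $M$. Let $e_n$ be an edge of largest capacity with both endpoints in $\Gamma^2_n$. By the Borel–Cantelli lemma, $\limsup t(e_n)/n^d=\infty$ a.s.

Replace $f_n(e_n)$ by $\min(t(e_n),n^{d+1})$. The stream remains maximal, and the vectors $\int d\mu_n(f_n)$ become unbounded. Since $\Sigma^b$ is bounded, (1.1) fails for $h=1$.

Suppose now that the minimum of four capacities has infinite mean. For a unit square $P$ of the lattice, the variable $X_P=(\min_Pt-\max_P\tilde t)_+$ has infinite mean. Fix a closed ball $B\subset\Omega$, and consider the disjoint squares spanned by $\mathbf e_1,\mathbf e_2$ at the points of $2\mathbb Z^d\cap nB$. Add to $f_n$ a circulation of intensity $\min(X_P,n)$ around each $P/n$.

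The streams remain maximal for large $n$. By the ergodic theorem, the total variations of their measures tend to infinity. By the Banach–Steinhaus theorem, $\int h\,d\mu_n(f_n)$ is unbounded for some $h\in C_b$.

*Part 2.* For $p\ge p_c(d)$, the probability of an open path from $[-m,m]^d$ to the boundary of $[-6m,6m]^d$ is bounded below uniformly in $m$ [K82, Chapter 5]. Apply this to the edges of infinite capacity, with $m=n-1$. Take $\Omega=(-3,3)^d\setminus[-1,1]^d$, with its two boundary components as $\Gamma^1$ and $\Gamma^2$. Such a path forces $\phi_n=+\infty$. ∎

## 8. Study of the limit set

Streams for $\tilde t$ are streams for $t$, and the two maximal flows agree for large $n$. So it suffices to prove the first two parts of Theorem 1.5 under (E), which will also complete Theorem 1.6. If $\nu=0$, they follow from Proposition 5.1. We assume that $\nu$ is a norm.

### 8.1. The gaps between minimal cutsets

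Sets are identified up to negligible sets. By (2.2) and lower semicontinuity, the family $\mathcal A=\Sigma^a\cup\{\varnothing,\Omega\}$ is stable under finite unions, finite intersections and $L^1$ limits.

Fix a maximal chain $\mathcal K\subset\mathcal A$ for inclusion. It is closed in $L^1$, so $F\mapsto|F|$ maps it isometrically onto a compact subset of $[0,|\Omega|]$. A *gap* is a set $F'\setminus F$, where $F\subsetneq F'$ are consecutive in $\mathcal K$. The gaps are disjoint and at most countable in number. Let $Z$ be the complement of their union in $\Omega$. We record two facts.

**(a)** A set $G\in\mathcal A$ either contains a given gap $F'\setminus F$ or is disjoint from it. Indeed $F\cup(G\cap F')$ belongs to $\mathcal A$ and lies between $F$ and $F'$. By maximality it equals one of them.

**(b)** If each element of $\mathcal K$ fills at most $1/4$ or at least $3/4$ of a ball $B$, then $|Z\cap B|\le|B|/2$. Indeed the largest element of the first kind and the smallest of the second kind are consecutive.

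**Lemma 8.1.** *Under any of the three assumptions of part 2 of Theorem 1.5, any two elements $\sigma,\sigma'$ of $\Sigma^b$ agree a.e. on $Z$.*

*Proof.* Let $F\in\Sigma^a$. Lemma 7.1 for $(u,a,H)=(1_F,1,0)$ is an equality when $\varphi$ is constant. Applying it to $M\pm\varphi$ with $M$ large, we obtain
$$\int_F\sigma\cdot\nabla\varphi-\int_{\Gamma^1}\varphi\,\sigma\cdot v_\Omega=\int\varphi\,dm_F\qquad(\varphi\in C_c^\infty(\mathbb R^d)).\tag{8.1}$$

*Case 1: $\Sigma^a$ is countable.* The volume of $Z$ is the length of the set $\{|F|:F\in\mathcal K\}$, which is zero.

*Case 2: $\nu$ is differentiable.* Equivalently, $W$ is strictly convex. Let $x\in\Omega$ be a Lebesgue point of $\sigma$ with $q=\sigma(x)\in(1-\eta)W$ for some $\eta>0$. Take $\varphi\ge0$ equal to $1$ on $B(x,r)$, supported in $B(x,2r)\subset\Omega$, with $|\nabla\varphi|\le2/r$. Since $\int_Fq\cdot\nabla\varphi\le(1-\eta)\int\varphi\,dm_F$, equation (8.1) gives
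$$\eta\,m_F(B(x,r))\le\frac2r\int_{B(x,2r)}|\sigma-q|=o(r^{d-1}),$$
uniformly over $F\in\Sigma^a$. By the relative isoperimetric inequality, (b) applies to $B(x,r)$ for all small $r$. So $x$ is not a density point of $Z$.

Thus every element of $\Sigma^b$ takes its values in $\partial W$ a.e. on $Z$. Applying this to $(\sigma+\sigma')/2$ and using strict convexity, we get $\sigma=\sigma'$ on $Z$.

*Case 3: $d=2$.* Let $\beta=\sigma-\sigma'$. By (8.1), the field $1_{F'\setminus F}\beta$ has null divergence in $\mathbb R^2$ whenever $F\subset F'$ are both in $\Sigma^a$.

Let $F_0$ and $F_1$ be the least and greatest elements of $\mathcal K\cap\Sigma^a$. Then $Z\subset F_1\setminus F_0$. For $F\in\mathcal K\cap\Sigma^a$, the set $F\cap Z$ is obtained from $F\setminus F_0$ by removing gaps between elements of $\Sigma^a$. So $1_{F\cap Z}\beta$ has null divergence in $\mathbb R^2$.

Taking $F=F_1$, we can write $1_Z\beta=\nabla^\perp\psi$ with $\psi$ Lipschitz on $\mathbb R^2$. This function is locally constant outside $\overline\Omega$. Since $\Omega$ is Lipschitz, it is locally constant on $\Gamma$, and $\psi(\Gamma)$ is finite.

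Fix $F\in\mathcal K\cap\Sigma^a$. By the structure theorem for planar sets of finite perimeter [ACMM], we have $1_F=\sum_j\varepsilon_j1_{J_j}$, where $\varepsilon_j=\pm1$ and the $J_j$ are the interiors of countably many rectifiable Jordan curves. These curves partition $\partial^*F$ up to $\mathcal H^1$-null sets. By Green's formula, the relation $\operatorname{div}(1_F\nabla^\perp\psi)=0$ reads
$$\sum_j\varepsilon_j\oint_{\partial J_j}\varphi\,d\psi=0\qquad(\varphi\in C_c^\infty(\mathbb R^2)).$$
Since the curves are essentially disjoint, $\psi$ is constant on each of them.

Each curve $\partial J_j$ meets $\Gamma$. Otherwise it is a compact subset of $\Omega$. For $s<1$ close to $1$, the function $u=1_F-\varepsilon_j1_{J_j}+\varepsilon_j1_{sJ_j}$ then has the same trace as $1_F$. The mass of $m[u,1,0]$ is at most $\phi_\Omega$ minus $(1-s)$ times the $\nu$-perimeter of $J_j$. This contradicts Lemma 7.1.

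Consequently no curve meets the open set $O=\{x\in\Omega:\psi(x)\notin\psi(\Gamma)\}$. This holds for every $F\in\mathcal K\cap\Sigma^a$, so (b) applies to every ball in $O$. Hence $|Z\cap O|=0$. On $\Omega\setminus O$ the function $\psi$ takes finitely many values, so $\nabla\psi=0$ a.e. there. Thus $1_Z\beta=0$. ∎

### 8.2. Proof of parts 1 and 2 of Theorem 1.5

We treat both parts together.

- In part 1, $\mathcal S_n$ is the set of all streams and $\sigma$ is any continuous stream. By convention, $\Omega$ is the only gap and $Z=\varnothing$.
- In part 2, $\mathcal S_n$ is the set of maximal streams and $\sigma\in\Sigma^b$.

It suffices to prove that, for every $h\in C_b(\mathbb R^d,\mathbb R^d)$,
$$\liminf_n\ \max_{f\in\mathcal S_n}\int h\cdot d\mu_n(f)\ge\int h\cdot\sigma.\tag{8.2}$$
Indeed, the sets $\mu_n(\mathcal S_n)$ are convex, uniformly bounded and supported in a fixed compact set. Map them to $\mathbb R^k$ by integrating $k$ test fields. If the image of $\sigma\mathcal L^d$ stayed at positive distance from their images along a subsequence, a limit of separating directions would contradict (8.2). A diagonal argument over a dense sequence of test fields then produces the required streams.

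Fix $h$ and let $f_n$ attain the maximum in (8.2). Pass to a subsequence realizing the lower limit, along which $\mu_n(f_n)\rightharpoonup\sigma'\mathcal L^d$ as in Proposition 5.1. In part 2 we have $\sigma'\in\Sigma^b$. We must show that $\int h\cdot(\sigma-\sigma')\le0$.

*Step 1: A dual potential.* Linear programming duality provides Lagrange multipliers for the node law and, in part 2, for the constraint $\operatorname{flow}(f)=\phi_n$. They form a function $w_n$ on $\Omega_n$. It is null on $\Gamma^2_n$ and constant on $\Gamma_n^1$, this constant being $0$ in part 1. The stream $f_n$ maximizes $\sum_ef(e)(h(e)/n-Dw_n(e))$ over $\prod_eI_e$. That is,
$$T_e\Big(\frac{h(e)}n-Dw_n(e)\Big)=f_n(e)\Big(\frac{h(e)}n-Dw_n(e)\Big)\qquad(e\in\Pi_n).\tag{8.3}$$

The function $s\mapsto T_e(-s)+f_n(e)s$ is nonnegative, positively homogeneous and $2t(e)$-Lipschitz. By (8.3) it vanishes at $Dw_n(e)-h(e)/n$. Put
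$$\rho_n(v)=n^{1-d}\sum_{e\in\Pi_n}\big[T_e(-Dv(e))+f_n(e)Dv(e)\big].$$
The coarea formula on each edge and (4.2) give
$$\int_{\mathbb R}\rho_n(1_{\{w_n>s\}})\,ds=\rho_n(w_n)\le C.\tag{8.4}$$
If $v$ takes a constant value $v^i$ on each $\Gamma^i_n$, then summation by parts gives
$$n^{1-d}\sum_eT_e(-Dv(e))=\rho_n(v)+(v^1-v^2)\frac{\operatorname{flow}(f_n)}{n^{d-1}}.\tag{8.5}$$

*Step 2: The potential is tight on each gap.* Let $Y$ be a gap and let $b_n^Y$ be a median of $w_n$ for the measure $\omega_n|_Y$. We claim that
$$\lim_{L\to\infty}\ \limsup_n\ \omega_n\big(Y\cap\{|w_n-b_n^Y|>L\}\big)=0.\tag{8.6}$$
Suppose not. Along a subsequence there are $\delta>0$ and $L_n\to\infty$ with, say, $\omega_n(Y\cap\{w_n>b_n^Y+L_n\})\ge\delta$. The lower tail is treated in the same way.

By (8.4), there is $s_n\in(b_n^Y,b_n^Y+L_n)$ such that $v_n=1_{\{w_n>s_n\}}$ satisfies $\rho_n(v_n)\to0$. By (8.5), $(v_n)$ has bounded energy. So we may assume that $v_n\rightsquigarrow1_F$, and that the boundary values $(v^1,v^2)$ do not depend on $n$. Then
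$$\delta\le\theta|F\cap Y|\le\theta|Y|/2.\tag{8.7}$$
If $(v^1,v^2)=(1,0)$, which can only happen in part 2, then (8.5) and Proposition 6.4 give $\operatorname{cap}(F)\le\phi_\Omega$. So $F\in\Sigma^a$, and (8.7) contradicts (a).

Otherwise $E_n(v_n)\to0$ by (8.5), and Lemma 6.3 gives $\nabla1_F=0$ in $\Omega$. Since $\Omega$ is connected, $F$ is $\varnothing$ or $\Omega$, which also contradicts (8.7).

*Step 3: Truncation.* Fix $\varepsilon>0$. Choose gaps $Y_1,\dots,Y_N$ covering $\Omega\setminus Z$ up to a set of volume at most $\varepsilon$. Choose $L$ so that the corresponding upper limits in (8.6) have sum at most $\theta\varepsilon$. Define
$$\kappa_n(s)=\Big(1-\operatorname{dist}\Big(s,\bigcup_j[b_n^{Y_j}-L,\,b_n^{Y_j}+L]\Big)\Big)_+,\qquad k_n=\kappa_n(w_n),\qquad u_n=\int_0^{w_n}\kappa_n(s)\,ds.$$

If $|\xi'|\le1$ and $\int|\xi'|\le M$, then (8.4) and (8.5) give
$$E_n(\xi(w_n))\le\int|\xi'(s)|\,E_n(1_{\{w_n>s\}})\,ds\le C+M\phi_n/n^{d-1}.\tag{8.8}$$
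So $(u_n)$ and $(k_n)$ have bounded energy. Along a subsequence, $u_n\rightsquigarrow u$, $k_n\rightsquigarrow k$, and the value $a_n$ of $u_n$ on $\Gamma_n^1$ tends to some $a$. In part 1, $a=0$. We have $0\le k\le1$, and by the choice of the $Y_j$ and of $L$,
$$\int_{\Omega\setminus Z}(1-k)\le2\varepsilon.\tag{8.9}$$

Write $Du_n(e)=\bar\kappa_n(e)Dw_n(e)$, where $\bar\kappa_n(e)\ge0$ is the average of $\kappa_n$ between $w_n(e^-)$ and $w_n(e^+)$. If these two values coincide, set $\bar\kappa_n(e)=k_n(e^-)$. With $\xi(s)=\int_0^s|\kappa_n'|$, we have $|\bar\kappa_n(e)-k_n(e^-)|\le|D(\xi(w_n))(e)|$. We use (8.8), together with (4.2) for the edges touching $\Gamma_n$, and get
$$n^{-d}\sum_{e\in\Pi_n}t(e)\,|\bar\kappa_n(e)-k_n(e^-)|\to0.\tag{8.10}$$

*Step 4: Conclusion.* Let $f^\infty_n(e)=f_n(e)1_{\{ne^-\in\mathcal C\}}$. Both $f_n^\infty$ and $f_n-f_n^\infty$ are streams. Apply Lemma 4.2 and Proposition 5.1 to the latter, with the capacities $t_i1_{\{0\notin\mathcal C\}}$. Its measure and its rescaled flow tend to $0$. So the fields associated with $f_n^\infty$ converge weakly in $L^1$ to $\sigma'$, and $\operatorname{flow}(f_n^\infty)/n^{d-1}\to\operatorname{flow}(\sigma')$.

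Multiply (8.3) by $\bar\kappa_n(e)$, sum over the edges with $ne^-\in\mathcal C$, and use (8.10). The measure $\lambda_n$ of Proposition 6.4 has total mass
$$n^{-d}\sum_ek_n(e^-)h(e)f_n^\infty(e)+a_n\frac{\operatorname{flow}(f_n^\infty)}{n^{d-1}}+o(1).$$
By (6.1), this converges to $\int kh\cdot\sigma'+a\operatorname{flow}(\sigma')$. After a last extraction, Lemma 7.1 with $\varphi=1$ and Proposition 6.4 give
$$\int kh\cdot\sigma+a\operatorname{flow}(\sigma)\le m[u,a,kh](\mathbb R^d)\le\int kh\cdot\sigma'+a\operatorname{flow}(\sigma').$$
Either $a=0$ or the two flows are equal. Hence $\int kh\cdot(\sigma-\sigma')\le0$.

By Lemma 8.1, $\sigma=\sigma'$ on $Z$. So (8.9) yields $\int h\cdot(\sigma-\sigma')\le C\varepsilon$, where $C$ depends only on $h$ and $W$. Letting $\varepsilon\to0$ proves (8.2). ∎

### 8.3. Proof of part 3 of Theorem 1.5

Let $d\ge3$ and $t\equiv1$, so that $W=[-1,1]^d$. Take
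$$\Omega=\{x:\ 0<x_1-x_d/2<1,\quad 0<x_i<1\ \text{ for }2\le i\le d\},$$
with the open faces $\{x_d=0\}$ and $\{x_d=1\}$ as $\Gamma^1$ and $\Gamma^2$.

In $n\Omega_n$, the coordinates $x_2,\dots,x_{d-1}$ range over $\{0,\dots,n\}$. For $0<k<n$, the layer $\{x_d=k\}$ is given by
$$m-1\le x_1\le n+m+1\quad\text{if }k=2m,\qquad m\le x_1\le n+m+1\quad\text{if }k=2m+1.$$
For every $0\le k<n$, the vertical edges between layers $k$ and $k+1$ are those with $\lfloor k/2\rfloor\le x_1\le n+1+\lfloor k/2\rfloor$. Each of these $n$ families separates source from sink, and each has $(n+2)(n+1)^{d-2}$ edges.

Send one unit upward through every vertical edge. In each even layer with $0<k<n$, send one unit in the direction $\mathbf e_1$ through every edge parallel to $\mathbf e_1$. The vertices with $x_1=n+1$ in layer $0$ are not sources, so we feed them from their neighbours with $x_1=n$. If $n$ is even, the vertices with $x_1=n/2-1$ in layer $n$ are not sinks, so they pass their unit to their neighbours with $x_1=n/2$.

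This is a stream that saturates the $n$ separating families. Therefore every maximal stream sends one unit upward through every vertical edge.

In a layer $k=2m$ with $0<k<n$, a maximal stream must then carry $(n+1)^{d-2}$ units from $\{x_1=m-1\}$ to $\{x_1=n+m+1\}$. It equals $+1$ on all the edges of this layer parallel to $\mathbf e_1$. On the corresponding edges of the odd layers it is at least $-1$. So every limit point $\sigma$ of maximal streams satisfies $\sigma_1\ge0$ a.e.

On the other hand, choose $b\in C_c^\infty(\mathbb R)$ with $\min b'=-1$ and $\max b'\le1/4$. Choose $\chi\in C_c^\infty(\Omega,[0,1])$ equal to $1$ near the centre of $\Omega$. Put
$$\psi(x)=\varepsilon\chi(x)\,b\Big(\frac{x_2-1/2}\varepsilon\Big),\qquad\sigma=1_\Omega\cdot\Big(\tfrac12\mathbf e_1+\mathbf e_d+\partial_2\psi\,\mathbf e_1-\partial_1\psi\,\mathbf e_2\Big).$$
For small $\varepsilon$, this field takes its values in $W$. It has null divergence in $\Omega$ and is tangent to the lateral faces. Its flow is $1=\operatorname{cap}(\varnothing)$, so $\sigma\in\Sigma^b$. But $\sigma_1<0$ on a nonempty open set, so $\sigma$ is not a limit point of maximal streams. ∎
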